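\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\iota}
\newcommand{\oo}{\otimes}
\newcommand{\ol}{\otimes_{\ell}}
\newcommand{\orr}{\otimes_{r}}
\newcommand{\Tl}{T_{\lambda}}
\newcommand{\Tr}{T_{\rho}}
\newcommand{\laml}{\lambda_{\ell}}
\newcommand{\lamr}{\lambda_{r}}
\newcommand{\rhol}{\rho_{\ell}}
\newcommand{\rhor}{\rho_{r}}
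\newcommand{\epsl}{\varepsilon_{\ell}}
\newcommand{\epsr}{\varepsilon_{r}}
\newcommand{\beps}{{_{B}\varepsilon}}
\newcommand{\epsc}{\varepsilon_{C}}
\newcommand{\bphi}{{_{B}\phi}}
\newcommand{\phib}{\phi_{B}}
\newcommand{\bomega}{{_{B}\omega}}
\newcommand{\comega}{{_{C}\omega}}
\newcommand{\bA}{{_{B}A}}
\newcommand{\cA}{{_{C}A}}

\title[Integrals without projectivity]{Integrals on algebraic quantum groupoids without projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integrals on multiplier Hopf algebras are faithful and unique, and they have a modular element and a modular automorphism. Timmermann extended these results of Van Daele to full integrals on regular multiplier Hopf algebroids, assuming projectivity or faithfulness. We show that for a counital base weight, the last three properties hold for every full integral, with no such assumption. We also replace counitality by a condition that is necessary and sufficient for a modular automorphism to exist. Faithfulness turns out to be false in general, already for a commutative Hopf algebroid of dimension five. We prove it under weaker hypotheses than before, and with no hypothesis on the total algebra if the base is unital, Noetherian and hereditary.
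\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to decide which of the \emph{main properties of integrals} hold on an arbitrary regular multiplier Hopf algebroid, and which depend on the structure of the total algebra as a module over the base.

The model is the case of \emph{multiplier Hopf algebras}. Van Daele \cite{daele} proved that a non-zero left integral $\phi$ on a regular multiplier Hopf algebra
\begin{enumerate}
\item is \emph{faithful};
\item is \emph{unique} up to a scalar;
\item is related to the right integrals by an invertible \emph{modular element};
\item admits a \emph{modular automorphism} $\sigma$, so that $\phi(ab)=\phi(b\sigma(a))$.
\end{enumerate}
Weak multiplier Hopf algebras, whose base algebras are separable, are treated in \cite{daele-wang}. Base-valued integrals on Hopf algebroids are studied in \cite{boehm}.

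For a \emph{regular multiplier Hopf algebroid} \cite{regular} with total algebra $A$ and base algebras $B$ and $C$, the theory is due to Timmermann \cite{integration}, and it underlies his duality theorem \cite{duality}. One fixes a \emph{base weight}, that is, faithful functionals $\mu_B$ on $B$ and $\mu_C$ on $C$, and replaces non-zero integrals by \emph{full} ones. The results of \cite{integration}, which are the strongest we know in this generality, are as follows.
\begin{itemize}
\item Uniqueness up to $M(B)$ holds if $\phi$ is faithful, $B$ and $C$ are firm, and the four modules $\bA$, $A_B$, $\cA$, $A_C$ are locally projective (Theorem 4.2.9).
\item A modular automorphism and a modular element exist if $\phi$ is faithful and the base weight is counital (Theorems 6.1.3 and 6.3.1).
\item Faithfulness holds if the base weight is counital, the four modules are locally projective and $B$ has local units (Theorem 6.4.1).
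\end{itemize}

\smallskip

Which of these assumptions do properties (2)--(4) require?

Projectivity, firmness, local units and faithfulness can all be dropped, and counitality can be replaced by an exact condition. Denote by $\beps$ the left counit.

\begin{theoremA}
Let $\phi$ be a full left integral on a regular multiplier Hopf algebroid with an antipodal, modular base weight.
\begin{enumerate}
\item The left integrals are exactly the functionals $z\cdot\phi$ with $z\in M(B)$.
\item There is an invertible left multiplier $\delta$ of $A$ such that $\phi\circ S^{-1}=\phi\cdot\delta$.
\item The integral $\phi$ admits a modular automorphism if and only if $\mu_B\circ\beps=\mu_B\circ\chi_B$ for some surjective map of right $B$-modules $\chi_B\colon A\to B$. In that case, $\delta$ is an invertible element of $M(A)$.
\end{enumerate}
\end{theoremA}

In the presence of a full integral, a counital base weight is modular and satisfies the condition in (3). In the setting of \cite{integration}, properties (2)--(4) therefore hold for \emph{every} full integral. Parts (1) and (3) of the theorem are new even for faithful integrals.

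\smallskip

Is every full integral also faithful?

The answer is no, even if $A$ is commutative and unital and the base weight is counital. There is a counterexample of dimension five, one with base $\C[u,v]$ and positive functionals, and one that is faithfully flat over a non-Noetherian base. On the positive side, we obtain:

\begin{theoremB}
A full integral on a regular multiplier Hopf algebroid with an antipodal base weight is faithful in each of the following cases:
\begin{enumerate}
\item one of the modules $\bA$, $A_B$, $\cA$, $A_C$ has local dual bases;
\item $B$ is unital and Noetherian, and one of these modules is flat;
\item $B$ is unital, Noetherian and hereditary.
\end{enumerate}
\end{theoremB}

Case (1) contains \cite[Theorem 6.4.1]{integration}. The counterexamples show that neither ``Noetherian'' nor ``flat'' can be omitted in (2), and that (3) fails in global dimension two.

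\smallskip

How can one work with an integral that is not faithful?

The usual arguments determine an element of $A$ only modulo the radical $N$ of $\phi$. Our \emph{main tool} is a convolution product $\star$ on $A$ that vanishes as soon as one factor lies in $N$, but still allows one to recover each element of $A$ from its comultiplication. Identities and maps that are compatible with the comultiplication can then be lifted from $A/N$ to $A$. The lifting argument is a form of firmness of the algebra $(A,\star)$. For the role of firmness in non-unital Frobenius algebras, see \cite{firm}.

We leave two points open, both of which concern only non-unital $A$ and non-counital base weights. We do not know whether $\delta$ is a two-sided multiplier when no modular automorphism exists, or whether surjectivity of $\chi_B$ is automatic.

\subsection*{Plan}
We begin with the required material from \cite{integration,regular} (\emph{Section 2}). Then we introduce the product $\star$ and study the radical (\emph{Section 3}). Next come uniqueness and the modular element (\emph{Section 4}), followed by the modular automorphism, which completes the proof of Theorem A (\emph{Section 5}). We end with Theorem B and the counterexamples (\emph{Section 6}).

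\subsection*{Preliminaries}
Algebras are complex and need not be unital. A product of subspaces means the linear span of the products. For a non-degenerate algebra $A$, we write $L(A)$, $R(A)$ and $M(A)$ for the left, right and two-sided multipliers. Thus $M(A)=\{T\in L(A):AT\subseteq A\}$.

For a functional $\omega$ on $A$, put $(a\cdot\omega\cdot b)(c)=\omega(bca)$. It is \emph{faithful} if $a\cdot\omega\neq0\neq\omega\cdot a$ whenever $a\neq0$. A \emph{modular automorphism} of $\omega$ is an algebra automorphism $\sigma$ with $\omega(ab)=\omega(b\sigma(a))$ for all $a,b$.

A left $B$-module $M$ \emph{has local dual bases} if for every finite subset of $M$ there are finitely many $\theta_i\in\Hom({_BM},{_BB})$ and $e_i\in M$ such that $m=\sum_i\theta_i(m)e_i$ for all $m$ in that subset. Right modules are treated likewise. If $B$ has local units, this is the same as local projectivity in the sense of \cite{integration}.

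``Noetherian'' and ``hereditary'' are meant on both sides. Numbered references to \cite{integration} are to the arXiv version.

\section{Regular multiplier Hopf algebroids and their integrals}

\subsection{Regular multiplier Hopf algebroids}
Fix a regular multiplier Hopf algebroid $\mathcal A=(A,B,C,S_B,S_C,\Delta_B,\Delta_C)$, with the conventions of \cite[Section 2]{integration}. We list the facts that we need.

The algebra $A$ is non-degenerate and idempotent, and $B,C\subseteq M(A)$ are commuting subalgebras with $BA=AB=CA=AC=A$. The antipode $S$ is an anti-automorphism of $A$ whose extension to $M(A)$ restricts to $S_B\colon B\to C$ and $S_C\colon C\to B$. The letter $x$ always denotes an element of $B$, and $y$ an element of $C$. Let $A\ol A$ and $A\orr A$ be the quotients of $A\oo A$ by the relations
\[
xa\oo b=a\oo S(x)b\qquad\text{and}\qquad aS(y)\oo b=a\oo by,
\]
respectively. Right multiplication by $A$ on either leg of $A\ol A$ is non-degenerate, and so is left multiplication on either leg of $A\orr A$.

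The homomorphisms $\Delta_B$ and $\Delta_C$ let $A$ act on $A\ol A$ from the left and on $A\orr A$ from the right. Both satisfy $\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$. For $\Delta,\Delta'\in\{\Delta_B,\Delta_C\}$, the identity $(\Delta\oo\id)\Delta'=(\id\oo\Delta')\Delta$ holds once the first and the third leg are multiplied by elements of $A$ on the appropriate sides. The canonical maps
\[
\Tl(a\oo b)=\Delta_B(b)(a\oo1),\qquad \Tr(a\oo b)=\Delta_B(a)(1\oo b)
\]
send $A\oo A$ onto $A\ol A$, and $\Tr$ induces a bijection $A\oo_BA\to A\ol A$. With $\Sigma$ denoting the flip, one has
\begin{gather}
\Tr\bigl((\id\oo S)((1\oo b)\Delta_C(a))\bigr)=a\oo S(b),\label{eq:inv1}\\
\Tr\bigl((\id\oo S)((a\oo1)\Delta_C(b))\bigr)=\Tl(b\oo a),\label{eq:inv2}\\
\Sigma(S^{\pm1}\oo S^{\pm1})(\Delta_B(a)(b\oo c))=(S^{\pm1}(c)\oo S^{\pm1}(b))\Delta_C(S^{\pm1}(a));\label{eq:flip}
\end{gather}
see \cite[Section 2.3 and the proof of Proposition 3.1.1]{integration}. The counits $\beps\colon A\to B$ and $\epsc\colon A\to C$ satisfy
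\begin{equation}\label{eq:counit}
\beps\circ S=S\circ\epsc,\qquad \beps(ab)=\beps(a\,\beps(b))=\beps(aS(\beps(b))).
\end{equation}

The axioms are invariant under the \emph{mirror symmetry} which reverses all products, exchanges $\Delta_B$ with $\Delta_C$, and replaces $S$ by $S^{-1}$. In the notation below, it exchanges the subscripts $\ell$ and $r$. It preserves left integrals and all the conditions on base weights.

\subsection{Base weights and convolution operators}
Throughout, $(\mu_B,\mu_C)$ is a pair of faithful functionals on $B$ and $C$ which is \emph{antipodal}, that is, $\mu_C\circ S_B=\mu_B$ and $\mu_B\circ S_C=\mu_C$. Put
\[
\epsl=\mu_B\circ\beps,\qquad \epsr=\mu_C\circ\epsc=\epsl\circ S.
\]
The base weight is \emph{counital} if $\epsl=\epsr$, and \emph{modular} if
\[
\mu_B(xx')=\mu_B(S^2(x')x),\qquad \mu_C(yy')=\mu_C(y'S^2(y)).
\]

Given a functional $\omega$ on $A$, we denote by $\bomega,\omega_B\colon A\to B$ and $\comega,\omega_C\colon A\to C$ the maps of left or right modules, as indicated by the subscript, whose composition with $\mu_B$ or $\mu_C$ is $\omega$. They need not exist. If they do, they are unique, since for instance $\omega(ax)=\mu_B(\omega_B(a)x)$. Every formula below presupposes that the maps occurring in it exist. We have ${_B\epsl}=\beps$ and ${_C\epsl}=S\circ\beps$.

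Define slice maps by
\begin{align*}
(\omega\oo\id)(a\oo b)&=S(\bomega(a))b,&(\id\oo\omega)(a\oo b)&=S^{-1}(\comega(b))a&&\text{on }A\ol A,\\
(\omega\oo\id)(a\oo b)&=bS^{-1}(\omega_B(a)),&(\id\oo\omega)(a\oo b)&=aS(\omega_C(b))&&\text{on }A\orr A,
\end{align*}
and maps $\laml(\omega),\rhol(\omega)\colon A\to L(A)$ and $\lamr(\omega),\rhor(\omega)\colon A\to R(A)$ by
\begin{align*}
\laml(\omega)(a)b&=(\omega\oo\id)(\Delta_B(a)(1\oo b)),&\rhol(\omega)(a)b&=(\id\oo\omega)(\Delta_B(a)(b\oo1)),\\
b\lamr(\omega)(a)&=(\omega\oo\id)((1\oo b)\Delta_C(a)),&b\rhor(\omega)(a)&=(\id\oo\omega)((b\oo1)\Delta_C(a)).
\end{align*}
The counit axioms say that $\laml(\epsl)=\rhol(\epsl)=\lamr(\epsr)=\rhor(\epsr)=\id$.

For $g\in A$, we call $\laml(g\cdot\omega)$ and $\lamr(\omega\cdot g)$ \emph{$\lambda$-operators}, and $\rhol(g\cdot\omega)$ and $\rhor(\omega\cdot g)$ \emph{$\rho$-operators}. They map $A$ into $A$. For example, $\laml(g\cdot\omega)(a)=(\omega\oo\id)(\Tl(g\oo a))$.

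The following rules, which extend \cite[Lemma 6.1.1]{integration}, do not require counitality.

\begin{lemma}\label{lemma:rules}
Let $P$ be a $\lambda$-operator and $Q$ a $\rho$-operator.
\begin{enumerate}
\item $P$ is $B$-bilinear, $Q$ is $C$-bilinear, and
\[
\Tr(Pa\oo b)=(P\oo\id)\Tr(a\oo b),\qquad \Tl(b\oo Qa)=(\id\oo Q)\Tl(b\oo a).
\]
The same formulas hold for $(1\oo b)\Delta_C(Pa)$ and $(b\oo1)\Delta_C(Qa)$.
\item $PQ=QP$. Moreover, $\lambda_*(\omega)\circ P=\lambda_*(\omega\circ P)$ and $\rho_*(\omega)\circ Q=\rho_*(\omega\circ Q)$ for $*\in\{\ell,r\}$.
\item $\omega(\laml(g\cdot\upsilon)(f))=\upsilon(\rhol(\omega)(f)g)$ and $\epsl\circ\laml(g\cdot\omega)=g\cdot\omega=\epsl\circ\rhol(g\cdot\omega)$.
\item $S\laml(\omega)S^{-1}=\rhor(\omega\circ S^{-1})$ and $S\rhol(\omega)S^{-1}=\lamr(\omega\circ S^{-1})$, and likewise with $\ell$ and $r$ exchanged.
\item If $g\oo c=\sum_i\Tl(g_i\oo c_i)$ in $A\ol A$, then $\laml(g\cdot\omega)(f)\,c=\sum_i\laml(g_i\cdot\omega)(fc_i)$.
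\end{enumerate}
\end{lemma}

\begin{proof}
In (1), bilinearity is inherited from the comultiplications, and the formulas result from slicing the first or the third leg of the four coassociativity identities. Slicing these formulas once more gives (2). Since the base weight is antipodal, $\omega\circ(\upsilon\oo\id)=\upsilon\circ(\id\oo\omega)$ on $A\ol A$, and this yields (3). Part (4) follows from \eqref{eq:flip}. For (5), apply $\omega\oo\id$ to $\Delta_B(f)(g\oo c)=\sum_i\Tl(g_i\oo fc_i)$.
\end{proof}

\subsection{Integrals}
Let $\phi$ be a functional on $A$ for which all four module maps exist. It is a \emph{left integral} if ${_C\phi}=\phi_C=\rhol(\phi)=\rhor(\phi)$, and we then denote this map by $\Phi$. A left integral is \emph{full} if $\bphi$ and $\phib$ are surjective. Similarly, a \emph{right integral} $\psi$ satisfies $\Psi:={_B\psi}=\psi_B=\laml(\psi)=\lamr(\psi)$, and it is full if ${_C\psi}$ and $\psi_C$ are surjective. These are the total integrals of \cite{integration}.

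\begin{proposition}[{\cite[3.1.1, 3.4.10, 4.2.3--4.2.5]{integration}}]\label{prop:known}
Let the base weight be antipodal.
\begin{enumerate}
\item Every left integral $\phi$ and every right integral $\psi$ satisfy
\[
\rhor(\phi\cdot a)(b)=S(\rhol(b\cdot\phi)(a)),\qquad \laml(a\cdot\psi)(b)=S(\lamr(\psi\cdot b)(a)).
\]
\item Composition with $S^{\pm1}$ exchanges left and right integrals and preserves fullness.
\item If $\omega$ is a full left or right integral, then its four module maps are surjective, and $A\cdot\omega'\subseteq A\cdot\omega$ and $\omega'\cdot A\subseteq\omega\cdot A$ for every left or right integral $\omega'$.
\item If the base weight is modular, the left integrals form an $M(B)$-bimodule.
\end{enumerate}
\end{proposition}

\emph{From now on, $\phi$ is a full left integral and $\psi=\phi\circ S^{-1}$.} Thus $\Psi=S\circ\Phi\circ S^{-1}$. Right integrals need no separate treatment because of (2). By (3), we may put
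\[
\hat A_\ell=A\cdot\phi=A\cdot\psi,\qquad \hat A_r=\phi\cdot A=\psi\cdot A.
\]

We record some consequences of fullness. The algebra $B=\phib(AB)$ is idempotent. For $\omega\in\{\phi,\psi\}$, the elements $\laml(g\cdot\omega)(f)$ span $S(\bomega(A))A=A$, because $\Tl$ is surjective. By symmetry, so do the elements $\lamr(\omega\cdot g)(f)$. Since $\beps(\laml(g\cdot\phi)(f))=\bphi(fg)$, the left counit is surjective, and so is the right counit. In this situation, every counital base weight is modular \cite[Proposition 5.1.2]{integration}.

\section{The radical of a full integral}

In this section, the base weight is only assumed to be antipodal.

\subsection{The convolution product}
Since $\Tr$ is bijective on $A\oo_BA$, there is a unique linear map $\star\colon A\ol A\to A$, written $r\oo t\mapsto r\star t$, such that
\begin{equation}\label{eq:star-def}
\star(\Tr(a\oo b))=a\Psi(b).
\end{equation}

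\begin{lemma}\label{lemma:star}
The product $\star$ is associative, $A\star A=A$, and
\begin{gather}
\star(\Tl(b\oo a))=a\Phi(b),\label{eq:star-tl}\\
r\star t=\rhor(\phi\cdot S^{-1}(t))(r)=\lamr(\psi\cdot S(r))(t).\label{eq:star-ops}
\end{gather}
\end{lemma}

\begin{proof}
We have $p\Psi(S(q))=pS(\Phi(q))$, so $\star\circ\Tr\circ(\id\oo S)=\id\oo\phi$ on $A\orr A$. Hence \eqref{eq:inv2} gives \eqref{eq:star-tl}, and \eqref{eq:inv1} gives the first equality in \eqref{eq:star-ops}. By Proposition \ref{prop:known} (1) and Lemma \ref{lemma:rules} (4),
\[
\rhor(\phi\cdot S^{-1}(t))(r)=S\bigl(\rhol(r\cdot\phi)(S^{-1}(t))\bigr)=\lamr(\psi\cdot S(r))(t).
\]
Associativity holds because $\lambda$-operators commute with $\rho$-operators. Finally, $A\star A=A\Psi(A)=A$.
\end{proof}

Put $D=\laml(\phi)\colon A\to L(A)$. This map is $B$-bilinear. In the counital and faithful case, the next identity appears for $\Lambda=\phi$ in the proof of \cite[Theorem 6.3.1]{integration}. It will be essential that it also holds for $\Lambda=D$.

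\begin{lemma}\label{lemma:key}
Let $\Lambda$ be a left integral or the map $D$. Then $\Lambda(D(a)b)=\Lambda(a\Psi(b))$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
Write $\Tr(a\oo b)=\sum_j\Tl(g_j\oo f_j)$. Applying $\phi\oo\id$ and $\star$, we get
\[
D(a)b=\sum_j\laml(g_j\cdot\phi)(f_j),\qquad a\Psi(b)=\sum_jf_j\Phi(g_j).
\]
It therefore suffices to show that $\Lambda(\laml(g\cdot\phi)(f))=\Lambda(f\Phi(g))$. For a left integral $\phi'=\mu_C\circ\Phi'$, Lemma \ref{lemma:rules} (3) gives
\[
\phi'(\laml(g\cdot\phi)(f))=\phi(\Phi'(f)g)=\mu_C(\Phi'(f)\Phi(g))=\phi'(f\Phi(g)).
\]
In particular, $\phi\circ\laml(g\cdot\phi)=\Phi(g)\cdot\phi$. Now Lemma \ref{lemma:rules} (2) shows that
\[
D(\laml(g\cdot\phi)(f))=\laml(\Phi(g)\cdot\phi)(f)=D(f\Phi(g)).\qedhere
\]
\end{proof}

\subsection{The radical}
Put $N=\{n\in A:\phi(An)=0\}$. This is the annihilator of $\hat A_r$, so it is the same for all full left or right integrals.

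\begin{theorem}\label{theorem:radical}
\begin{enumerate}
\item $N=\{n\in A:\phi(nA)=0\}$. In particular, $N$ is an ideal, $S(N)=N$, and $\phi$ is faithful if and only if $N=0$.
\item $N$ is invariant under all $\lambda$- and $\rho$-operators. It is annihilated by $\laml(\upsilon)$ and $\rhol(\upsilon)$ for $\upsilon\in\hat A_\ell$, and by $\lamr(\omega)$ and $\rhor(\omega)$ for $\omega\in\hat A_r$. In particular, $N\star A=0=A\star N$.
\item If $a\in A$ is such that $\Tl(g\oo a)$ lies in the image of $N\oo A+A\oo N$ for every $g\in A$, then $a=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n\in N$, then $n\cdot\phi=0=n\cdot\psi$. By Proposition \ref{prop:known} (1), it follows that $\rhor(\omega)(n)=0=\lamr(\omega)(n)$ for all $\omega\in\hat A_r$. Conversely, applying $\epsr$ to either of these equations gives $\omega(n)=0$. Thus $N$ is the common kernel of the operators $\rhor(\omega)$, and also that of the operators $\lamr(\omega)$. By Lemma \ref{lemma:rules} (2), it is invariant under all $\lambda$- and $\rho$-operators. By \eqref{eq:star-ops}, $N\star A=0=A\star N$.

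In the situation of (3), equation \eqref{eq:star-tl} now gives $a\Phi(A)=0$. Hence $aC=0$ and $a=0$.

To prove (1), let $n\in N$. By Proposition \ref{prop:known} (1) and Lemma \ref{lemma:rules} (4),
\[
\laml(g\cdot\psi)(n)=S(\lamr(\psi\cdot n)(g))=Q(S(g))\qquad\text{for all }g\in A,
\]
where $Q$ is the $\rho$-operator $\rhol(S(n)\cdot(\psi\circ S^{-1}))$. The left-hand side lies in $N$, so $Q(A)\subseteq N$. Lemma \ref{lemma:rules} (1) and part (3) imply $Q=0$. Applying $\epsl$ to the displayed equation, we obtain $\psi(nA)=0$, and hence $\phi(nA)=0$. The reverse inclusion and the remaining claims in (2) are mirror images of what has been proved. Finally, $S(N)=N$ because $\psi(S(a)S(b))=\phi(ba)$.
\end{proof}

We write $\bar A=A/N$. The map $\star$ factorizes through $\bar A\ol\bar A$, but still takes values in $A$.

\section{Uniqueness of integrals and the modular element}

In this section, the base weight is antipodal and modular.

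\subsection{Uniqueness}
Since $BA=A=AB$ and $A$ is non-degenerate, $M(B)$ embeds into $M(A)$.

\begin{theorem}\label{theorem:unique}
The maps $z\mapsto z\cdot\phi$ and $z\mapsto\phi\cdot z$ are bijections from $M(B)$ onto the space of left integrals.
\end{theorem}

\begin{proof}
By symmetry, we need only consider the first map. Its values are left integrals by Proposition \ref{prop:known} (4). It is injective because $\phi(axz)=\mu_B(\phib(a)xz)$ and $\phib$ is surjective.

Let $\phi'$ be a left integral and let $b,d\in A$. Choose $c\in A$ with $b\cdot\phi'=c\cdot\phi$. Since $D(a)d\in A$, Lemma \ref{lemma:key} gives
\[
\phi'(a\Psi(db))=\phi'(D(a)db)=\phi(D(a)dc)=\phi(a\Psi(dc))\qquad\text{for all }a\in A.
\]
The elements $\Psi(db)$ span $B$. Hence there is a linear map $\alpha\colon B\to B$ with $x\cdot\phi'=\alpha(x)\cdot\phi$, and injectivity shows that $\alpha(x_1x)=x_1\alpha(x)$.

We check that $\alpha$ is a two-sided multiplier, as in \cite[Theorem 4.2.9]{integration}. Given $x'\in B$, choose $a$ with $\phib(a)=S^2(x')$ and put $x''=S^{-2}(\phi'_B(a))$. By modularity,
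\[
\mu_B(\alpha(x)x')=\phi(a\alpha(x))=\phi'(ax)=\mu_B(xx'').
\]
Replacing $x$ by $x_1x$ and using faithfulness of $\mu_B$, we find $\alpha(x)x'=xx''$. So $\alpha$ is right multiplication by some $z\in M(B)$. As $AB=A$, it follows that $\phi'=z\cdot\phi$.
\end{proof}

\begin{corollary}\label{cor:base}
There is an automorphism $\sigma_0$ of $B$ such that $\phi(xa)=\phi(a\sigma_0(x))$. Moreover, $\ker\phib=\ker\bphi$, and the automorphisms $\kappa=S^2\sigma_0$ and $\kappa'=S^{-2}\sigma_0^{-1}$ of $B$ satisfy
\[
\phib(xa)=\kappa(x)\phib(a),\qquad \bphi(ax)=\bphi(a)\kappa'(x).
\]
\end{corollary}

\begin{proof}
By the theorem, $\phi\cdot z=\sigma_0(z)\cdot\phi$ defines an automorphism $\sigma_0$ of $M(B)$. The first displayed formula follows from
\[
\phi(xax')=\mu_B(\phib(a)x'\sigma_0(x))=\mu_B(\kappa(x)\phib(a)x'),
\]
and the second is its mirror image. Since $\kappa(B)$ is an ideal of $M(B)$, we get $B=\phib(BA)=\kappa(B)B\subseteq\kappa(B)$. Thus $B\subseteq\sigma_0(B)$. By symmetry, $B\subseteq\sigma_0^{-1}(B)$, so $\sigma_0(B)=B$. The kernels agree because $\mu_B(x\,\bphi(a))=\mu_B(\phib(a)\sigma_0(x))$.
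\end{proof}

\subsection{The modular element}
If $\phi$ is not faithful, the equation $\psi=\phi\cdot\delta$ need not determine $\delta$. We therefore construct $\delta$ from $D$.

\begin{theorem}\label{theorem:delta}
There are unique $\delta,\delta'\in L(A)$ such that
\[
\delta\phib(a)=\laml(\phi)(a)=\bphi(a)\delta'\qquad\text{for all }a\in A.
\]
The element $\delta$ is invertible in $L(A)$ and satisfies
\[
\phi\circ S^{-1}=\phi\cdot\delta,\qquad \Delta_B(\delta a)=(\delta'\oo\delta)\Delta_B(a).
\]
If $A\cdot\phi=\phi\cdot A$, then $\delta$ and $\delta^{-1}$ lie in $M(A)$.
\end{theorem}

\begin{proof}
\emph{Step 1: $D$ vanishes on $\ker\phib$.}
First, $D(NA)=0$. Indeed, if $n\in N$ and $\Tr(c\oo d)=\sum_jp_j\oo q_j$, then
\[
D(nc)d=\sum_j\laml(p_j\cdot\phi)(n)q_j=0
\]
by Theorem \ref{theorem:radical} (2). Now suppose $\phib(a)=0$. Lemma \ref{lemma:key} with $\Lambda=\phi$ gives $\phi(D(a)bc)=\phi(a\Psi(bc))=0$ for all $b,c$, so $D(a)b\in N$. The same lemma with $\Lambda=D$ gives
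\[
D(a)\Psi(bc)=D(a\Psi(bc))=D(D(a)b\cdot c)=0.
\]
Hence $D(a)B=0$, and so $D(a)=0$.

\emph{Step 2: construction of $\delta$ and $\delta'$.}
By Step 1 and Corollary \ref{cor:base}, $D(a)$ depends only on $\phib(a)$, and equally only on $\bphi(a)$.

Suppose that $\sum_i\phib(a_i)c_i=0$. Given $x$, choose $a_0$ with $\phib(a_0)=\kappa(x)$. Then $\phib(xa_i)=\phib(a_0\phib(a_i))$, and therefore
\[
x\sum_iD(a_i)c_i=D(a_0)\sum_i\phib(a_i)c_i=0.
\]
So $\delta(\phib(a)c):=D(a)c$ defines a left multiplier of $A=BA$.

Similarly, if $\bphi(a)=\kappa'(x)$, then $\bphi(\bphi(a_0)a)=\bphi(a_0x)$ for every $a_0$, so that
\[
\bphi(a_0)D(a)c=D(a_0)xc.
\]
Hence $\delta'(xc):=D(a)c$ defines a left multiplier with $\bphi(a_0)\delta'=D(a_0)$ for all $a_0$, and with $\delta'x=\kappa'(x)\delta'$. Both multipliers are unique, because $BA=A$ and $A$ is non-degenerate. Since $\Tr$ is surjective, $\delta'A=\delta'BA=B\delta'A=D(A)A=A$.

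\emph{Step 3: the relation between $\phi$ and $\psi$, and invertibility.}
By Lemma \ref{lemma:key},
\[
\phi(\delta\phib(a)b)=\phi(a\Psi(b))=\mu_B(\phib(a)\Psi(b))=\psi(\phib(a)b).
\]
Thus $\psi=\phi\cdot\delta$. Write $(f\oo1)\Delta_C(g)=\sum_jp_j\oo q_j$. By \eqref{eq:inv2},
\begin{equation}\label{eq:alpha}
\laml(g\cdot\phi)(f)=\sum_jD(p_j)S(q_j)=\delta S(\lamr(\phi\cdot f)(g)).
\end{equation}
The mirror image of this argument yields $\delta^+\in R(A)$ with
\[
\lamr(\phi\cdot f)(g)=S^{-1}(\laml(g\cdot\phi)(f))\,\delta^+.
\]
In each of the two equations, the left-hand sides span $A$. Hence the left multiplier $S(c)\mapsto S(c\delta^+)$ is inverse to $\delta$.

\emph{Step 4: the comultiplication.}
If $\Tr(a\oo c)=\sum_jp_j\oo q_j$, then $\Tr(a\oo S(x)c)=\sum_jp_jx\oo q_j$. Hence $D(a)S(x)=S(\kappa'(x))D(a)$, and so $\delta S(x)=S(\kappa'(x))\delta$. Together with $\delta'x=\kappa'(x)\delta'$, this shows that $\delta'\oo\delta$ is well defined on $A\ol A$.

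Let $f,g,h,w\in A$, and write $\Tr(f\oo w)=\sum_jp_j\oo q_j$ and $g\oo h=\sum_k\Tr(g_k\oo h_k)$. Then
\[
\laml(g\cdot\phi)(p_j)h=\sum_kD(p_jg_k)h_k=\sum_k\bphi(p_jg_k)\delta'h_k.
\]
Use Lemma \ref{lemma:rules} (1) and move $\bphi(p_jg_k)$ across the tensor sign. This gives the first of the equations
\begin{align*}
\Delta_B(\laml(g\cdot\phi)(f))(h\oo w)&=\sum_k\delta'h_k\oo\laml(g_k\cdot\phi)(f)w,\\
\Delta_B(\laml(g\cdot\psi)(f))(h\oo w)&=\sum_kh_k\oo\laml(g_k\cdot\psi)(f)w.
\end{align*}
The second follows in the same way from $\laml(\psi)={_B\psi}$. Next, \eqref{eq:alpha} and Proposition \ref{prop:known} (1) give
\[
\laml(g\cdot\phi)(\delta f)=\delta S(\lamr(\psi\cdot f)(g))=\delta\laml(g\cdot\psi)(f).
\]
Replacing $f$ by $\delta f$ in the first equation and comparing with the second, we obtain $\Delta_B(\delta a)=(\delta'\oo\delta)\Delta_B(a)$ for $a=\laml(g\cdot\psi)(f)$. Such elements span $A$.

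\emph{Step 5: two-sidedness.}
Suppose that $\hat A_\ell=\hat A_r$. Consider $u,f,f'\in A$ with $\phi\cdot f=u\cdot\phi$ and $\phi\cdot f'=u\cdot\psi$. Every element of $A$ occurs as $f$ in such a triple, and every element occurs as $f'$. For all $c\in A$,
\[
\phi(f\delta c)=\phi(\delta cu)=\psi(cu)=\phi(f'c).
\]
Replacing $c$ by a product, we see that $f\delta c-f'c\in N$.

Let $g\oo c=\sum_i\Tl(g_i\oo c_i)$. By Step 4, $\delta'g\oo\delta c=\sum_i\Tl(g_i\oo\delta c_i)$. Lemma \ref{lemma:rules} (5) and Theorem \ref{theorem:radical} (2) then give
\[
\laml((\delta'g)\cdot\psi)(f)\,\delta c=\sum_i\laml(g_i\cdot\psi)(f\delta c_i)=\sum_i\laml(g_i\cdot\psi)(f'c_i)=\laml(g\cdot\psi)(f')\,c.
\]
Since $\delta'A=A$, the elements $\laml((\delta'g)\cdot\psi)(f)$ span $A$, and so do the elements $\laml(g\cdot\psi)(f')$. Therefore $A\delta=A=A\delta^{-1}$.
\end{proof}

Together with Theorem \ref{theorem:unique}, this shows that the right integrals are exactly the functionals $\phi\cdot(\delta z)$ with $z\in M(C)$.

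\section{The modular automorphism}

\subsection{Counital base weights}
For a counital base weight, $\hat A_\ell=\hat A_r$ by \cite[Theorem 6.1.2]{integration}. This provides a modular automorphism of $\bar A$, and our task is to lift it to $A$. As for finite-dimensional Hopf algebras \cite{radford}, the result is $S^2$ composed with a convolution operator.

\begin{theorem}\label{theorem:sigma}
Let the base weight be counital. Then $\phi$ has a unique modular automorphism $\sigma$ such that $\sigma|_C=S^2|_C$ and
\[
\Delta_B\circ\sigma=(S^2\oo\sigma)\circ\Delta_B.
\]
It also satisfies $\Delta_C\circ\sigma=(S^2\oo\sigma)\circ\Delta_C$ and $\sigma(B)=B$.
\end{theorem}

\begin{proof}
Write $\varepsilon=\epsl=\epsr$ and $\hat A=\hat A_\ell=\hat A_r$. The space $\hat A$ is invariant under composition with $S^{\pm1}$.

\emph{Step 1: the left and the right convolution operators agree.}
For $\upsilon\in\hat A$, Lemma \ref{lemma:rules} (2) and (3) give
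\[
\lamr(\upsilon)=\lamr(\varepsilon\circ\laml(\upsilon))=\lamr(\varepsilon)\circ\laml(\upsilon)=\laml(\upsilon),
\]
and likewise $\rhor(\upsilon)=\rhol(\upsilon)$. We drop the subscripts. By \eqref{eq:star-ops}, the operators $\lambda(\upsilon)$ are exactly the maps $t\mapsto r\star t$. For $\upsilon,\omega\in\hat A$, we have $\omega\circ\lambda(\upsilon)=\varepsilon\circ\rho(\omega)\circ\lambda(\upsilon)=\upsilon\circ\rho(\omega)$. With Proposition \ref{prop:known} (1), this gives
\begin{equation}\label{eq:adjoint}
\phi(a\lambda(\upsilon)(b))=\upsilon(\rho(\phi\cdot a)(b))=(\upsilon\circ S)(\rho(b\cdot\phi)(a))=\phi(\lambda(\upsilon\circ S)(a)b).
\end{equation}

\emph{Step 2: the automorphism of $\bar A$.}
The maps $a\mapsto\phi\cdot a$ and $a\mapsto a\cdot\phi$ both induce bijections $\bar A\to\hat A$. So $\phi(ab)=\phi(b\bar\sigma(a))$ defines an algebra automorphism $\bar\sigma$ of $\bar A$. Two applications of \eqref{eq:adjoint} yield
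\[
\phi(\lambda(\upsilon)(a)b)=\phi\bigl(a\lambda(\upsilon\circ S^{-1})(b)\bigr)=\phi\bigl(\lambda(\upsilon\circ S^{-1})(b)\bar\sigma(a)\bigr)=\phi\bigl(b\lambda(\upsilon\circ S^{-2})(\bar\sigma(a))\bigr).
\]
Since $\lambda(\upsilon\circ S^{-2})=S^2\lambda(\upsilon)S^{-2}$, the automorphism $\bar\tau=S^{-2}\bar\sigma$ of $\bar A$ commutes with all maps $t\mapsto r\star t$. It is $C$-bilinear, because $\phi(ya)=\phi(aS^2(y))$ by modularity. By Corollary \ref{cor:base}, $\bar\tau(ax)=\bar\tau(a)\tau_0(x)$, where $\tau_0=S^{-2}\sigma_0$ is an automorphism of $B$.

\emph{Step 3: the lift.}
Since $A\star N=0$ and $\bar\tau$ is $C$-linear, there is a linear map
\[
\beta\colon A\ol A\to A,\qquad r\oo t\mapsto r\star\bar\tau(t).
\]
Let $r,t,w\in A$ and $\Tr(t\oo w)=\sum_jp_j\oo q_j$. By Lemma \ref{lemma:rules} (1), associativity of $\star$ and \eqref{eq:star-def},
\begin{align*}
\beta\bigl(\Tr((r\star t)\oo w)\bigr)&=\sum_j(r\star p_j)\star\bar\tau(q_j)=r\star\bar\tau\Bigl(\sum_jp_j\star q_j\Bigr)\\
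&=r\star\bar\tau(t\Psi(w))=(r\star\bar\tau(t))\,\tau_0(\Psi(w)).
\end{align*}
Thus, if $\sum_ir_i\star t_i=0$, then $\sum_ir_i\star\bar\tau(t_i)$ annihilates $\tau_0(\Psi(A))=B$ and is therefore zero. Consequently,
\[
\tau(r\star t):=r\star\bar\tau(t)
\]
defines a linear map on $A=A\star A$. It lifts $\bar\tau$, and so it commutes with every $\lambda(\upsilon)$. It is bijective, because the same construction applied to $\bar\tau^{-1}$ gives an inverse.

\emph{Step 4: properties of the lift.}
Let $Q_t$ denote the $\rho$-operator $r\mapsto r\star t$. Then $\tau Q_t=Q_{\tau(t)}$, and the images of the $Q_t$ span $A$. By Lemma \ref{lemma:rules} (1), $\tau$ is $C$-bilinear and
\begin{equation}\label{eq:colinear}
\Tl(g\oo\tau(a))=(\id\oo\tau)\Tl(g\oo a),
\end{equation}
and the corresponding formula holds for $\Delta_C$.

Let $b=\lambda(g\cdot\psi)(f)$ and $g\oo c=\sum_i\Tl(g_i\oo c_i)$. By \eqref{eq:colinear}, $g\oo\tau(c)=\sum_i\Tl(g_i\oo\tau(c_i))$. Since $\tau$ is multiplicative modulo $N$, Lemma \ref{lemma:rules} (5) gives
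\[
\tau(b)\tau(c)=\sum_i\lambda(g_i\cdot\psi)(\tau(f)\tau(c_i))=\sum_i\lambda(g_i\cdot\psi)(\tau(fc_i))=\tau(bc).
\]
So $\tau$ is an automorphism of $A$. It restricts to $\tau_0$ on $B$, because $\tau(r\star(tx))=\tau(r\star t)\tau_0(x)$. By \eqref{eq:flip}, $\sigma=S^2\tau$ has all the stated properties.

If $\sigma'$ is a second solution, then $\tau'=S^{-2}\sigma'$ also lifts $\bar\tau$ and satisfies \eqref{eq:colinear}. Theorem \ref{theorem:radical} (3), applied to $\tau(a)-\tau'(a)$, shows that $\tau'=\tau$.
\end{proof}

\subsection{A necessary and sufficient condition}
We use the following case of the modification procedure in \cite[Theorem 7.2.3 and Lemma 7.2.5]{integration}. Let $\Theta_1,\Theta_2$ be automorphisms of $A$ that fix $B$ and $C$ pointwise and satisfy
\[
(\Theta_1\oo\id)\circ\Delta_C=(\id\oo\Theta_2)\circ\Delta_C.
\]
If $\Delta_C$ is replaced by this map, one again obtains a regular multiplier Hopf algebroid. It has the same $S_B$, $S_C$, left counit and integrals, and its right counit is $\epsc\circ\Theta_2^{-1}$. We call it a \emph{right modification} of $\mathcal A$.

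\begin{theorem}\label{theorem:criterion}
Let the base weight be antipodal and modular. Then the following conditions are equivalent:
\begin{enumerate}
\item $\phi$ admits a modular automorphism;
\item $A\cdot\phi=\phi\cdot A$;
\item $\epsl=\mu_B\circ\chi_B$ for a surjective map $\chi_B\in\Hom(A_B,B_B)$;
\item $(\mu_B,\mu_C)$ is counital for some right modification of $\mathcal A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (4) holds, then Theorem \ref{theorem:sigma}, applied to the modification, gives (1).

Assume (2). Let $a=\sum_i\laml(g_i\cdot\phi)(f_i)$ and choose $g_i'$ with $g_i\cdot\phi=\phi\cdot g_i'$. Then
\[
\epsl(ax)=\sum_i\phi(f_ixg_i)=\mu_B\Bigl(\sum_i\phib(g_i'f_i)x\Bigr).
\]
Since $\mu_B$ is faithful, $\chi_B(a):=\sum_i\phib(g_i'f_i)$ is well defined and has the properties in (3).

Now assume (3), and write $\chi=\epsl$. We construct a modification in three steps.

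\emph{Step 1: identities for $\chi$.}
By \eqref{eq:counit} and surjectivity of $\beps$, we have $\chi(aS(x))=\chi(ax)$. With modularity, this shows that $\chi_C$ exists and equals $S^{-1}\circ\chi_B$. In particular, $\chi_C$ is surjective. Modularity also gives
\[
\chi(ya)=\mu_B(\beps(a)S^{-1}(y))=\chi(S(y)a).
\]
Moreover, $\chi(ab)=\mu_B(\chi_B(a)\beps(b))=\chi(\chi_B(a)b)$. In summary,
\begin{equation}\label{eq:chi}
\chi\cdot y=\chi\cdot S(y),\qquad \chi\cdot a=\chi\cdot\chi_C(a).
\end{equation}

\emph{Step 2: $\Theta:=\lamr(\chi)$ is an automorphism of $A$.}
Every $y$ has the form $\chi_C(b)$, so by \eqref{eq:chi} the map $a\mapsto\Theta(ya)=\lamr(\chi\cdot y)(a)$ is a $\lambda$-operator. As $A=CA$, it follows that $\Theta(A)\subseteq A$, that $\epsr\circ\Theta=\chi$, and that Lemma \ref{lemma:rules} (1) and (2) hold for $P=\Theta$.

The relation defining $A\orr A$ gives $cy\Theta(a)=c\lamr(\chi\cdot S(y))(a)$. Hence $y\Theta(a)=\Theta(ya)$ by \eqref{eq:chi}. If $(1\oo c)\Delta_C(a)=\sum_jp_j\oo q_j$, then $c\Theta(a)=\sum_jq_j\chi_C(p_j)$, and so
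\[
c\Theta(ab)=\sum_jq_j\lamr(\chi\cdot p_j)(b)=\sum_jq_j\Theta(\chi_C(p_j)b)=c\Theta(a)\Theta(b).
\]

The functional $\epsr=\chi\circ S$ satisfies the mirror image of (3), with the map $S^{-1}\circ\chi_C\circ S$. Therefore $\laml(\epsr)$ also maps $A$ into $A$, and
\[
\laml(\epsr)\circ\Theta=\laml(\epsr\circ\Theta)=\laml(\epsl)=\id.
\]
By symmetry, $\Theta\circ\laml(\epsr)=\id$. So $\Theta$ is an automorphism, and it fixes $B$ and $C$ because it is left linear over both. By Lemma \ref{lemma:rules} (4), the same is true of $\Theta':=\rhor(\chi)=S\Theta^{-1}S^{-1}$.

\emph{Step 3: the modification.}
Since $\chi_B=S\circ\chi_C$, the formula
\[
p\oo q\oo t\mapsto pS(\chi_C(q))\oo t=p\oo tS^{-1}(\chi_B(q))
\]
defines a map $A\orr A\orr A\to A\orr A$. Applying it to the coassociativity identity for $\Delta_C$, we get
\[
(a\oo1)\,(\Theta'\oo\id)((1\oo c)\Delta_C(b))=(1\oo c)\,(\id\oo\Theta)((a\oo1)\Delta_C(b)).
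\]
This says that $(\Theta'\oo\id)\circ\Delta_C=(\id\oo\Theta)\circ\Delta_C$. Hence $\Theta_1=\Theta'^{-1}$ and $\Theta_2=\Theta^{-1}$ define a right modification. Its right counit is $\epsc\circ\Theta$, and $\mu_C\circ\epsc\circ\Theta=\chi=\mu_B\circ\beps$. Thus (4) holds.
\end{proof}

Theorems \ref{theorem:unique}, \ref{theorem:delta} and \ref{theorem:criterion} together prove Theorem A.

\begin{remark}
If $\mathcal A$ is unital, surjectivity in (3) is automatic, since $\mu_B(\chi_B(1)x)=\mu_B(x)$ forces $\chi_B(1)=1$. Condition (3) is strictly weaker than counitality. For the convolution algebra of an \'etale groupoid, counitality means invariance of the measure on the unit space \cite[Example 5.2.4]{integration}, whereas a modular automorphism exists whenever this measure is continuously quasi-invariant \cite[Section 8.1]{integration}.
\end{remark}

\section{Faithfulness}

Here the base weight is again only assumed to be antipodal.

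\subsection{Sufficient conditions}

\begin{proof}[Proof of Theorem B]
The antipode exchanges $\bA$ with $A_C$ and $\cA$ with $A_B$, and the mirror symmetry exchanges left and right modules. So we may assume that the module in question is $\bA$ in case (1) and $\cA$ in case (2). Let $n\in N$, $g\in A$ and
\[
X=\Tl(g\oo n)=\sum_jp_j\oo q_j.
\]
By Theorem \ref{theorem:radical} (3), it suffices to show that the image of $X$ in $\bar A\ol\bar A$ is zero.

(1) Choose a local dual basis $(\theta_i,e_i)$ for the $p_j$ and put $\omega_i=\mu_B\circ\theta_i$. Then
\[
X=\sum_{i,j}e_i\oo S(\theta_i(p_j))q_j=\sum_ie_i\oo\laml(g\cdot\omega_i)(n),
\]
and the second legs lie in $N$ by Theorem \ref{theorem:radical} (2).

(2) The left $B$-linear maps $\theta_h\colon\bar A\to B$, $a+N\mapsto\bphi(ah)$, where $h\in A$, separate the points of $\bar A$. Let $M\subseteq\bar A$ be the left $B$-submodule generated by the classes of the $p_j$. The right module $\Hom({_BM},{_BB})$ is Noetherian. Hence finitely many maps $\theta_{h_1},\dots,\theta_{h_m}$ generate the same submodule as all the $\theta_h|_M$, and they embed $M$ into $B^m$. By flatness, the induced map $M\ol A\to A^m$ is injective. It sends $\sum_j(p_j+N)\oo q_j$ to the tuple with entries
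\[
\sum_jS(\bphi(p_jh_k))q_j=\laml((gh_k)\cdot\phi)(n)=0.
\]
So $X$ vanishes in $\bar A\ol A$.

(3) The maps $a+N\mapsto\Phi(ah)$ separate the points of $\bar A$. As in (2), every finitely generated left $C$-submodule of $\bar A$ embeds into some $C^m$. It is therefore projective, since $C$ is hereditary. Thus $\bar A$ is a flat left $C$-module, and the argument for (2) applies with $\bar A$ in the second leg.
\end{proof}

In the unital case with a finite-dimensional base, condition (1) is also necessary.

\begin{corollary}
Let $\mathcal A$ be unital and $B$ finite-dimensional. Then $\phi$ is faithful if and only if $A_B$ is locally projective.
\end{corollary}

\begin{proof}
One implication is Theorem B (1). Conversely, let $\phi$ be faithful and let $a_1,\dots,a_k\in A$. Write each $\Delta_C(a_j)$ as a finite sum of elementary tensors, and let $V$ be the right $B$-module generated by their first legs. It is finite-dimensional, and $\hat A_r$ separates its points. So there is $r\in A$ with $\psi\cdot S(r)=\epsr$ on $V$. By \eqref{eq:star-ops}, $r\star a_j=a_j$ for all $j$. If $\Delta_C(r)=\sum_ie_i\oo f_i$, then \eqref{eq:star-ops} also gives $r\star a=\sum_ie_i\Psi(S(f_i)a)$ for all $a$. This is a local dual basis for $a_1,\dots,a_k$.
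\end{proof}

\subsection{Full integrals that are not faithful}
All examples below are unital commutative Hopf algebroids, and hence regular multiplier Hopf algebroids \cite[Example 2.4.1]{integration}.

Let $F$ be a unital commutative algebra, $\mathcal O\subseteq F$ a unital subalgebra, $E\colon F\to\mathcal O$ an $\mathcal O$-linear map with $E(1)=1$, and $\mu$ a faithful functional on $F$ with $\mu\circ E=\mu$. Sweedler's canonical coring $A=F\oo_{\mathcal O}F$ is a Hopf algebroid with base algebras $C=F\oo1$ and $B=1\oo F$. Its antipode is the flip, both counits are given by multiplication, and
\[
\Delta_B(y\oo x)=\Delta_C(y\oo x)=(y\oo1)\oo(1\oo x).
\]
The base weight $(\mu,\mu)$ is counital. The functional
\[
\phi(y\oo x)=\mu(E(y)E(x))
\]
has the module maps $\Phi(y\oo x)=yE(x)\oo1$ and $\bphi(y\oo x)=\phib(y\oo x)=1\oo E(y)x$, and it satisfies
\[
\rhol(\phi)(y\oo x)=\rhor(\phi)(y\oo x)=y\oo E(x)=\Phi(y\oo x).
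\]
So $\phi$ is a full left integral. Since $\phi\circ S=\phi$, it is also a right integral.

\begin{example}[Dimension five]
Let $F=\C[s]/(s^3)$ and $\mathcal O=\C+\C s^2$. Let $E$ be the projection onto $\mathcal O$ along $\C s$, and let $\mu$ be the coefficient of $s^2$. As an $\mathcal O$-module, $F=\mathcal O\oplus\C s$. Hence $A$ has the basis
\[
1\oo1,\quad s^2\oo1,\quad s\oo1,\quad 1\oo s,\quad s\oo s.
\]
For all $x,y\in F$, both $E(xs)$ and $E(ys)$ lie in $\C s^2$, so their product is zero. Thus $s\oo s\in N$, and $\phi$ is not faithful.
\end{example}

\begin{example}[Positive functionals]
Let $F=\C[u,v]$ with $u$ and $v$ self-adjoint, and let $\mathcal O$ be the subalgebra of even polynomials. Let $E$ take the even part, and let $\mu$ be integration against the Gaussian measure $\gamma$ on $\mathbb R^2$. Then $A$ is a Hopf $*$-algebroid, $\mu$ is positive, and so is
\[
\phi(y\oo x)=\tfrac12\int y(p)\bigl(x(p)+x(-p)\bigr)\,\mathrm d\gamma(p).
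\]
Consider $n=u\oo v-v\oo u$. Taking the linear part in each leg maps $A$ onto $\C^2\oo\C^2$ and sends $n$ to a non-zero tensor, so $n\neq0$. If $x_-$ and $y_-$ denote the odd parts of $x$ and $y$, then
\[
\phi((y\oo x)n)=\mu(y_-u\,x_-v-y_-v\,x_-u)=0.
\]
So $\phi$ is not faithful, although the base is Noetherian of global dimension two.
\end{example}

The last example uses a flat idempotent ideal, of the kind familiar from almost ring theory \cite{almost}.

\begin{example}[A faithfully flat example]
Let $V$ be the monoid algebra with basis $t^q$, $q\in\mathbb Q_{\geq0}$. Let $\mathfrak m$ and $\mathfrak a$ be the ideals spanned by the $t^q$ with $q>0$ and with $q>1$, respectively. Put $F=V/\mathfrak a$ and $J=\mathfrak m/\mathfrak a$.

The $V$-module $\mathfrak m$ is a directed union of principal ideals of a domain, so it is flat. Since $\mathfrak m\mathfrak a=\mathfrak a$, the $F$-module $J\cong\mathfrak m\oo_VF$ is flat. As $J^2=J$, multiplication is an isomorphism $J\oo_FJ\to J$.

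Let $g$ generate the group of order two, and put
\[
A=F\oplus Jg\subseteq F\oplus Fg.
\]
The tensor powers of $A$ over $F$ embed into those of the group algebra, and $A\oo_FA$ contains $J(g\oo g)$. So $A$ is a Hopf algebra over $F$, and thus a Hopf algebroid with $B=C=F$. It is faithfully flat over $F$.

Let $\mu$ be the coefficient of $t=t^1$. It is faithful: if $q$ is the least exponent occurring in a non-zero $f\in F$, then $\mu(ft^{1-q})\neq0$. The base weight $(\mu,\mu)$ is counital. The map $\Phi(f+jg)=f$ is invariant and surjective, so $\phi=\mu\circ\Phi$ is a full left integral. But $tJ=0$, and therefore $0\neq tg\in N$.
\end{example}

\end{document}
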